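\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hmarginratio=1:1,top=32mm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\Pm}{\mathbb{P}}
\newcommand{\Ev}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\cB}{\overline{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vmin}{v_{\min}}
\newcommand{\vmax}{v_{\max}}
\newcommand{\vhom}{\overline{v}}
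\newcommand{\mhom}{\overline{\mu}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\data}{\mathrm{data}}
\newcommand{\Pspeed}{\textup{(P$\circledcirc$)}}
\newcommand{\Phoel}{\textup{(P$\eta$)}}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of homogenization through obstacles]{A short proof of quantitative homogenization for forced geometric motions through random obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fischer and Ingmanns have shown that forced mean curvature flow through sparse, possibly impenetrable random obstacles is approximated on large scales by a motion with constant speed. We give a short proof of both parts of their theorem, the fluctuation bound and the bias bound for arrival times. It relies only on classical facts about viscosity solutions and on Azuma's inequality.

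The argument also gives slightly more. The fluctuations have Gaussian tails up to a stretched exponential term, the rate for typical forcings improves from $\eps^{1/9-}$ to $\eps^{1/6-}$, and the curvature coefficient may be random.
\end{abstract}

\maketitle
{\small\textbf{MSC2020 subject classification:} 35B27, 60K35, 53E10, 35R60}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A dislocation line or a magnetic domain wall is pushed forward by an applied field, straightened by its own tension, and held back by impurities. A standard model for this competition is the law
\begin{equation}\label{eq_motion}
\text{normal velocity}=\text{mean curvature}+F,
\end{equation}
where the random forcing $F$ is positive in most places and negative on the obstacles. Seen from a distance $\eps^{-1}$, such an interface should move with a deterministic speed.

The first results of this kind \cite{AC18,Fel19} needed $F>0$ everywhere. Fischer and Ingmanns \cite{FI26a} were able to admit obstacles which the interface never crosses. They assume only that, with high probability, fronts advance at a minimum speed once small enclosures are ignored. Their theorem estimates
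\begin{itemize}
\item the fluctuations of arrival times, to order $\eps^{1/2-}$, and
\item the difference between the expected and the homogenized arrival time, to order $\eps^{1/9-}$.
\end{itemize}
The purpose of this paper is to prove that theorem by a much shorter route. We adopt the setting of \cite{FI26a}, but use none of its results.

\subsection{Set evolutions and arrival times}
Let $d\geq2$. We write $B_r(x)$ for open balls, omit the center if it is the origin, and set $S^{+r}=S+\cB_r$. For a coefficient field $\omega=(A,F)$ as in Subsection~\ref{ss_fields}, the level-set equation is
\begin{equation}\label{eq_ls}
\partial_tu-\tr\Big(A\big(x,\tfrac{\nabla u}{|\nabla u|}\big)D^2u\Big)+F\big(x,\tfrac{\nabla u}{|\nabla u|}\big)|\nabla u|=0\qquad\text{in }\Rd\times(0,\infty).
\end{equation}
The motion \eqref{eq_motion} is the case $A(x,e)=\mathrm{Id}-e\otimes e$.

\begin{definition}[Set evolution and arrival times]
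For a closed set $S$, let $u_S^\omega$ be the viscosity solution of \eqref{eq_ls} with initial datum $\min\{1,\dist(\cdot,S)\}$. It takes values in $[0,1]$. The evolution of $S$ is $\RR^\omega_t(S)=\{u^\omega_S(\cdot,t)=0\}$. The arrival time in $\cB_h(x)$ and its truncation are
\begin{align*}
\tau_h(x,S)&=\inf\{t\geq0:\RR_t(S)\cap\cB_h(x)\neq\emptyset\},\\
m_h(x,S)&=\min\{\tau_h(x,S),T_h(x,S)\},\qquad T_h(x,S)=\vmin^{-1}\dist(x,S)+c_sh,
\end{align*}
with the constants $\vmin,c_s$ of Section~\ref{s_setting}. The infimum is attained if it is finite. We usually drop $\omega$.
\end{definition}

\subsection{The informal main result}
Precise statements are given in Section~\ref{s_main}.

\begin{theorem}[Informal main result]
Suppose that the medium has a finite range of dependence and admits an effective minimum speed with high probability. Let $S$ be a closed union of balls of a fixed radius, with bounded boundary, and let $h=\eps^{-\vartheta}$, $0<\vartheta<1$. Then $\eps m_h(\eps^{-1}x_0,\eps^{-1}S)$ has fluctuations of order at most $\eps^{(1-\vartheta)/2}$. If the medium is also stationary and isotropic, then for typical values of the uniform forcing its expectation equals $\vhom^{-1}\dist(x_0,S)$ up to an error of order $\eps^{1/6-}+\eps^{1-\vartheta}$.
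\end{theorem}

\subsection{Structure of the paper}
Section~\ref{s_lit} discusses earlier work. Sections~\ref{s_setting} and~\ref{s_main} contain the assumptions and the results, and Section~\ref{s_pre} the basic tools. The fluctuation bound is proved in Section~\ref{s_fluct}, and the bias bound in Sections~\ref{s_inf}--\ref{s_hom}. Appendix~\ref{s_visc} lists the quoted facts on viscosity solutions. Appendix~\ref{s_proofs} proves three routine lemmas.

\section{Related literature}\label{s_lit}

\subsection{Periodic environments}
Lions and Souganidis \cite{LS05} homogenized \eqref{eq_motion} under a coercivity condition on $F$. Caffarelli and Monneau \cite{CM14} showed that positivity of $F$ suffices for $d=2$, but not for $d\geq3$. Gao and Kim \cite{GK18} constructed head and tail speeds. Their local comparison principle keeps two fronts apart by a distance that varies in space and time, a device from the theory of free boundaries. The same picture lies behind Section~\ref{s_inf}.

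\subsection{Random environments}
Kesten \cite{Kes93} bounded the fluctuations of passage times by a martingale argument. For Hamilton--Jacobi equations and geometric motions, the version which reveals the medium along the growing front was developed by Armstrong, Cardaliaguet and Souganidis \cite{ACS14,AC18}; see also \cite{Fel19,ZZ20}. Lin and Zlato\v{s} \cite{LZ19} derived homogenization of isotropic reaction-diffusion equations from the spherical shape of spreading solutions. Separating an exceptional event from a martingale is a familiar technique; see for instance \cite{War16}. The minimum speed assumption has been verified for planar Poisson obstacles in \cite{FI26b}.

\subsection{Comparison to \cite{FI26a}}
Several ideas below are due to Fischer and Ingmanns: filling small holes, paying for localization with a summable increase of the forcing, and squeezing a general set between a growing ball and a shrinking hole. The simplifications are the following.
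\begin{enumerate}
\item A single restart inequality (Lemma~\ref{lem_restart}) covers every use of the minimum speed.
\item We decompose the arrival time before taking conditional expectations. Restricted coefficient fields, the comparison of pairs of explored states and the substitute for Azuma's inequality in \cite[Sections 5, 6, Appendix C]{FI26a} are then not needed.
\item Local comparison follows from one touching argument. It needs neither stable sets nor a constant $A$. For time $t$ and extra forcing $\delta$ it uses a window of size $t/\delta$, in place of $t^{3/2}/\delta^2$ in \cite[Proposition 7.1]{FI26a}.
\item One comparison of two scales (Proposition~\ref{prop_scales}) both constructs the speed and gives the rate. It replaces the sub- and superlinearity estimates for disks and the two iterations with variable step size in \cite[Sections 8, 9]{FI26a}.
\end{enumerate}

\section{Setting and Assumptions}\label{s_setting}
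Unless stated otherwise, constants $c,C>0$ may change from line to line and depend only on
\[
\data=(d,C_{1A},C_{1F},\vmin,c_s,h_0,\alpha_\circ,c_\circ,C_\circ,\eta,C^*).
\]

\subsection{Admissible coefficient fields}\label{ss_fields}
Let $\Omega$ be the set of pairs $(A,F)$ of functions on $\Rd\times\Sd$ such that $A=\sigma\sigma^\intercal$ for a symmetric matrix field $\sigma$ and
\[
A(x,e)e=0,\qquad\|\sigma\|_{C^{0,1}},\|A\|_{C^{0,1}}\leq C_{1A},\qquad\|F\|_{C^{0,1}}\leq C_{1F}.
\]
By the Arzel\`a--Ascoli theorem, $\Omega$ is compact and metrizable under locally uniform convergence. For a Borel set $U\subset\Rd$, the $\sigma$-algebra $\F(U)$ is generated by the values of $(A,F)$ on $U\times\Sd$. A superscript $s\in\R$, as in $m_h^s$, refers to the field $(A,F+s)$. For bounded $s$ this field is admissible after enlarging $C_{1F}$.

\subsection{Stability and effective minimum speeds}
A set is \emph{$h$-fat} if it is a union of closed balls of radius $h$; it is then $h'$-fat for all $h'\leq h$. A closed set $Y$ is \emph{stable} if $1-\chi_Y$ is a time-independent supersolution of \eqref{eq_ls}. Given $h$, the \emph{filling} $\widehat Y$ of a closed set $Y$ is the union of $Y$ with those components of $\Rd\setminus Y$ that are contained in $Y^{+h}$. The relation $K\subset\widehat Y$ is written $K\subset_hY$ in \cite{FI26a}.

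\begin{definition}
A field $\omega$ is \emph{$(h,M)$-good} if every closed $h$-fat set $S$ with $\partial S\subset M$ has a stable subset $Y_0$ whose evolution $Y_t=\RR_t(Y_0)$ satisfies, for all $t\geq0$,
\begin{equation}\label{eq_good}
\Rd\setminus(S^c+B_{c_s\vmax h})\subset Y_0,\qquad S\subset\widehat Y_{c_sh},\qquad(Y_t\cap M)^{+h}\subset\widehat Y_{t+h/\vmin}.
\end{equation}
Here $\vmax$ is a fixed constant depending on $C_{1A}$ and $C_{1F}$, whose value plays no role.
\end{definition}

\subsection{Assumptions on the probability distribution}
Let $\Pm$ be a probability measure on $(\Omega,\F(\Rd))$.
\begin{itemize}[leftmargin=3.5em]
\item[(P1)] \textbf{Stationarity.} $\Pm$ is invariant under translations.
\item[(P2)] \textbf{Finite range of dependence.} $\F(U)$ and $\F(U')$ are independent if $\dist(U,U')\geq1$.
\item[(Piso)] \textbf{Isotropy.} $\Pm$ is invariant under $(A,F)\mapsto(Q^\intercal A(Q\cdot,Q\cdot)Q,F(Q\cdot,Q\cdot))$ for $Q\in\mathrm{SO}(d)$.
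\item[\Pspeed] \textbf{Effective minimum speed.} For $h\geq h_0\geq1$ and $M\subset\Rd$ there is an event $E_h(M)$, consisting of $(h,M)$-good fields, with
\[
\Pm[E_h(M)^c]\leq C_\circ(1+h^{-1}\diam M)^d\exp(-c_\circ h^{\alpha_\circ}).
\]
\end{itemize}
For the last assumption, fix $\vartheta\in(0,1)$, $e\in\Sd$, $\beta>\frac32$ and $C_\beta>0$. Consider the thickened disks
\[
S_D=\{x:x\cdot e=-D^\vartheta,\ |x+D^\vartheta e|\leq C_\beta D^\beta-2D^\vartheta\}^{+D^\vartheta}.
\]
For large $D$ they are closed, $D^\vartheta$-fat, and at distance $D$ from $De$; we use nothing else about them. Set $\vhom_s=(\lim_{D\to\infty}D^{-1}\Ev[m^s_{D^\vartheta}(De,S_D)])^{-1}$ whenever the limit exists.
\begin{itemize}[leftmargin=3.5em]
\item[\Phoel] \textbf{H\"older continuity of the speed.} There are $\vhom>0$, $\eta\in(0,1]$ and $C^*>0$ such that $|\vhom_s-\vhom|\leq C^*|s|^\eta$ for all $|s|\leq1/C^*$ for which $\vhom_s$ exists.
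\end{itemize}

\begin{remark}
Each of these hypotheses follows from its counterpart in \cite{FI26a}. There the events $E_h(M)$ are also required to be local and monotone in $M$, isotropy includes $A=a(\mathrm{Id}-e\otimes e)$ for a constant $a$, and $\vhom=\vhom_0$. In our formulation, Theorem~\ref{thm_hom} shows that $\vhom_0$ exists and equals $\vhom$.
\end{remark}

\section{Main results and the strategy for the proof}\label{s_main}

\subsection{The main results}
We state the results in microscopic units.

\begin{theorem}[Fluctuation bounds]\label{thm_fluct}
Assume \textup{(P2)} and \Pspeed. Let $h\geq h_0$, let $S$ be closed and $h$-fat with bounded boundary, and let $D=\dist(x_0,S)\geq h$. Then for all $\lambda>0$
\begin{multline*}
\Pm\Big[\big|m_h(x_0,S)-\Ev[m_h(x_0,S)]\big|\geq\lambda\sqrt{hD}\Big]\\
\leq2\exp(-c\lambda^2)+C\Big(\frac{D+\diam\partial S}{h}\Big)^{d+2}\exp(-c_\circ h^{\alpha_\circ}).
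\end{multline*}
\end{theorem}

\begin{theorem}[Homogenization]\label{thm_hom}
Let $0<\vartheta<1$. Assume \textup{(P1)}, \textup{(P2)}, \textup{(Piso)} and \Phoel, and assume \Pspeed{} for all fields $(A,F+s)$ with $|s|\leq\delta_F$, where $\delta_F>0$. Let
\[
0<\gamma<\frac{\eta}{4\eta+2},\qquad\gamma\leq1-\vartheta.
\]
Then $\vhom\geq\vmin$, and there is $C=C(\data,\delta_F,\vartheta,\gamma)$ such that
\[
\big|\Ev[m_{D^\vartheta}(x_0,S)]-\vhom^{-1}D\big|\leq CD^{1-\gamma}
\]
whenever $D=\dist(x_0,S)>0$ and $S$ is closed and $D^\vartheta$-fat.
\end{theorem}

\begin{remark}[The statements of \cite{FI26a}]
Let $S$ be closed and $\varrho$-fat, and let $R=\dist(x_0,S)$. Apply the theorems to $(\eps^{-1}x_0,\eps^{-1}S)$ with $D=R/\eps$ and $h=D^\vartheta$. The set $\eps^{-1}S$ is $h$-fat as soon as $D^{1-\vartheta}\geq R/\varrho$. Write $m^\eps=\eps m_h(\eps^{-1}x_0,\eps^{-1}S)$. For bounded $\partial S$ and small $\eps$, Theorem~\ref{thm_fluct} gives
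\[
\Pm\Big[|m^\eps-\Ev[m^\eps]|\geq\lambda R(\eps/R)^{\frac{1-\vartheta}2}\Big]\leq2\exp(-c\lambda^2)+\exp\big(-\tfrac12c_\circ(R/\eps)^{\vartheta\alpha_\circ}\big).
\]
This implies \cite[Theorem 4.1]{FI26a}, where the tail is $C\exp(-\lambda)$ and the last exponent is divided by a logarithm. Theorem~\ref{thm_hom} gives
\begin{equation}\label{eq_rescaled}
\big|\Ev[m^\eps]-\vhom^{-1}R\big|\leq CR(\eps/R)^\gamma.
\end{equation}
The exponent $\gamma=(1+\frac4{1-\vartheta}+\frac4\eta)^{-1}$ is admissible and yields \cite[Theorem 4.2]{FI26a} without its logarithmic factors.

The proofs in \cite[Proposition 6.1, Subsection 9.2]{FI26a} also require $\eps^{-1}S$ to be $h$-fat. Some such condition is needed, since a tiny ball vanishes under \eqref{eq_motion}. For all other $\eps$, the trivial bound $m^\eps\leq CR$ gives \eqref{eq_rescaled} with $C\max\{1,R/\varrho\}$ in place of $C$. The statement for almost every forcing is derived in Remark~\ref{rem_ae}.
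\end{remark}

\subsection{Overall strategy for the proof}
We reveal the medium along the front in time steps of length $h$. At step $n$ we forecast the remaining time by restarting from an enlargement of the explored region. The enlargement is so wide that the forecast is independent even of what is revealed at step $n+1$. Thus only the error of the forecast contributes to the martingale increment, and this error is $O(h)$ on a good event.

For the bias, we measure the mean time $r\mu$ that a large ball needs to advance by $r$. By concentration, polynomially many such balls all take about this time. Placed inside a growing ball, they bound its arrival times from above. Placed ahead of a shrinking hole, with slightly larger forcing, they bound its arrival times from below. These bounds apply to every fat set, and in particular to the balls of the next scale.

\section{Preliminaries}\label{s_pre}

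\subsection{Basic properties, locality and measurability}
The next three lemmas are proved in Appendix~\ref{s_proofs}. We use the semigroup property $\RR_{t+t'}(S)=\RR_{t'}(\RR_t(S))$ and part (a) of the first lemma without further mention.

\begin{lemma}\label{lem_basic}
There is $V=V(\data)$ such that the following hold for closed sets $S$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\RR_t^{(A,F)}(S)$ is nondecreasing in $S$ and in $F$.
\item $\RR_t(S)\subset S^{+(1+Vt)}$.
\item If $S$ is stable, then $\RR_t(S)$ is nondecreasing in $t$.
\item The set $\{(\omega,x,t):x\in\RR^\omega_t(S)\}$ is closed. Hence the event that the evolution meets a given compact set by a given time is closed, and $m_h(x,S)$ is lower semicontinuous in $\omega$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Locality]\label{lem_local}
Let $S$ be closed with bounded boundary, and let $\omega,\omega'\in\Omega$ agree outside a closed set $Z$. Suppose that either \textup{(i)} $Z\cap\RR^\omega_t(S)=\emptyset$ for all $t\leq t_0$, or \textup{(ii)} $Z^{+1}\subset\RR^\omega_t(S)$ for all $t\leq t_0$. Then $\RR^{\omega'}_t(S)=\RR^\omega_t(S)$ for all $t\leq t_0$.
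\end{lemma}

\begin{lemma}[Measurability]\label{lem_meas}
Let $G\subset\Omega$ be $\sigma$-compact and let $U\subset\Rd$ be a Borel set. Then the set of fields that agree on $U$ with some element of $G$ belongs to $\F(U)$.
\end{lemma}

Since $\Omega$ is compact and metrizable, finite Boolean combinations of closed sets are $\sigma$-compact. Taking $U=\Rd$ shows that $m_h(x,S)$ is a random variable.

\subsection{The restart inequality}
Once the front has come close to every point of a set $K$, it is almost as fast as a front started from $K$.

\begin{lemma}[Restart]\label{lem_restart}
Let $M$ be a ball, let $\omega$ be $(h,M)$-good, and let $S$ be closed and $h$-fat with $\partial S\subset M$. Let $K$ be closed and $t_0,\varrho\geq0$. Suppose that $\cB_\varrho(y)\subset M$ and $\tau_\varrho(y,S)\leq t_0$ for every $y\in K\setminus S$. Then
\begin{equation}\label{eq_restart}
\tau_h(x,S)\leq t_0+\vmin^{-1}\varrho+Ch+\tau_h(x,K)\qquad\text{for all }x\in\Rd.
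\end{equation}
In particular,
\begin{equation}\label{eq_trunc}
0\leq\tau_h(x,S)-m_h(x,S)\leq Ch\qquad\text{if }\cB_{\dist(x,S)}(x)\subset M.
\end{equation}
\end{lemma}

\begin{proof}
Let $Y_t\subset\RR_t(S)$ be as in \eqref{eq_good}. These sets are nondecreasing by Lemma~\ref{lem_basic}(c). So are their fillings, because a component of the complement of a larger set lies in a component of the complement of a smaller one. The definition of the filling also shows:
\begin{equation}\label{eq_segment}
\text{a segment joining a point of $\widehat Y_t$ to a point outside $\widehat Y_t$ meets $Y_t$.}
\end{equation}

\step{Step 1: Filled holes do not help.}
We claim that $\RR_{t'}(K')\subset\widehat Y_{t+t'}$ for closed $K'\subset\widehat Y_t$ and $t'\geq0$. The set $U=\Rd\setminus\widehat Y_t$ is open, and $\partial U\subset Y_t$. Thus $u_{Y_t}$ vanishes on $\partial U$ at all times, and $w=\chi_Uu_{Y_t}$ is continuous. The function $w$ is a subsolution. Indeed, it equals $u_{Y_t}$ in $U$, and at all other points it is minimal, so that its superjets there have the form $(0,0,X)$ with $X\geq0$. By \eqref{eq_segment} we have $w\leq u_{K'}$ at time zero, and hence at all times by (V2). Therefore $\RR_{t'}(K')\subset\widehat Y_t\cup Y_{t+t'}\subset\widehat Y_{t+t'}$.

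\step{Step 2: The filled sets spread.}
Let $y\in\widehat Y_t\cap M$ and $y'\in M$ with $|y-y'|\leq h$. Then $y'\in\widehat Y_{t+h/\vmin}$. This is clear if $y'\in\widehat Y_t$. Otherwise $[y,y']$ meets $Y_t\cap M$, and the last inclusion in \eqref{eq_good} applies.

\step{Step 3: Conclusion.}
By \eqref{eq_good} and Step 1, $\RR_t(S)\subset\widehat Y_{t+c_sh}$ for all $t$. So for $y\in K\setminus S$ the ball $\cB_\varrho(y)$ meets $\widehat Y_{t_0+c_sh}$. Applying Step 2 at most $\lceil\varrho/h\rceil$ times along a radius gives
\[
K\subset\widehat Y_{t_1},\qquad t_1=t_0+c_sh+\vmin^{-1}(\varrho+h).
\]
We may assume that $t_2=t_1+\tau_h(x,K)$ is finite. By Step 1, $\widehat Y_{t_2}$ meets $\cB_h(x)$. Then so does $Y_{t_2}$: either $x\in\widehat Y_{t_2}\subset Y_{t_2}^{+h}$, or \eqref{eq_segment} applies. This proves \eqref{eq_restart}. The choice $K=\{x\}$, $t_0=0$, $\varrho=\dist(x,S)$ gives $\tau_h\leq T_h+Ch$, and \eqref{eq_trunc} follows.
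\end{proof}

\section{Fluctuation bounds via a forecast of the arrival time}\label{s_fluct}

\begin{proof}[Proof of Theorem~\ref{thm_fluct}]
Write $m=m_h(x_0,S)$, $T=T_h(x_0,S)\leq CD$ and $N=\lceil T/h\rceil\leq CD/h$. All sets constructed below lie in $S^{+CD}$, and $S^{+CD}\setminus S\subset(\partial S)^{+CD}$. We may therefore fix a ball $M$ around $x_0$, of radius $C(D+\diam\partial S)$, so large that all inclusions in $M$ needed below hold. Let $E=E_h(M)$.

\step{Step 1: The filtration.}
For $0\leq n\leq N$, let $K_n$ be the union of the cubes $z+[0,1]^d$, $z\in\Zd$, that meet $\bigcup_{t\leq nh}\RR_t(S)$. The set $K_0$ is deterministic. By Lemma~\ref{lem_basic}(b), with $C_1=1+V+\sqrt d$,
\begin{equation}\label{eq_growth}
S\subset K_n\subset K_{n+1}\subset K_n^{+C_1h}.
\end{equation}
As $\partial S$ is bounded, $K_n$ takes finitely many values $K$.

The event $\{K_n=K,\ \min\{m,nh\}\leq t\}$ is $\sigma$-compact by Lemma~\ref{lem_basic}(d). If it contains $\omega$, then it contains every field that agrees with $\omega$ on $K$; this is Lemma~\ref{lem_local}(i), with $Z$ the union of the remaining cubes. By Lemma~\ref{lem_meas} the event belongs to $\F(K)$. Let $\G_0$ be trivial, and for $n\geq1$ let
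\[
\G_n=\{G\subset\Omega:\ G\cap\{K_n=K\}\in\F(K)\text{ for all }K\}.
\]
This is a $\sigma$-algebra for which $K_n$ and $\min\{m,nh\}$ are measurable. In particular $m$ is $\G_N$-measurable. We have $\G_n\subset\G_{n+1}$, as one sees by splitting $\{K_{n+1}=K'\}$ according to the value $K\subset K'$ of $K_n$. Splitting instead according to the value of $K_{n+1}$ and using \eqref{eq_growth}, we obtain
\begin{equation}\label{eq_past}
G\cap\{K_n=K\}\in\F(K^{+C_1h})\qquad\text{for all }G\in\G_{n+1}.
\end{equation}

\step{Step 2: The forecast.}
For each value $K$ set $Z_K=K^{+(C_1+1)h}$ and $K^*=Z_K^{+(c_s\vmax+1)h}$, and define
\[
\Phi_K(\omega)=\inf\{m_h^{\omega'}(x_0,K^*):\ \omega'\in\Omega,\ \omega'=\omega\text{ outside }Z_K\}\in[0,T].
\]
The sets $\{m_h(x_0,K^*)<t\}$ are $\sigma$-compact, so $\Phi_K$ is $\F(\Rd\setminus Z_K)$-measurable by Lemma~\ref{lem_meas}. By (P2) it is independent of the events in \eqref{eq_past}. Hence
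\begin{equation}\label{eq_indep}
\Ev[\Phi_{K_n}\mid\G_{n+1}]=\sum_K\Ev[\Phi_K]\,\chi_{\{K_n=K\}},\qquad\text{which is $\G_n$-measurable.}
\end{equation}
On $E$ we have $\Phi_K=m_h(x_0,K^*)$. Indeed, $K^*$ is closed and $h$-fat with $\partial K^*\subset M$, and its stable subset from \eqref{eq_good} contains $Z_K^{+1}$. So $Z_K^{+1}\subset\RR_t(K^*)$ for all $t$, and Lemma~\ref{lem_local}(ii) applies.

\step{Step 3: The error of the forecast.}
Define $\Err_n$ by
\begin{equation}\label{eq_decomp}
m=\min\{m,nh\}+\Phi_{K_n}+\Err_n.
\end{equation}
Then $|\Err_n|\leq T$ everywhere. We claim that $|\Err_n|\leq Ch$ on $E$. Let $\tau=\tau_h(x_0,S)$ and $\tau^*=\tau_h(x_0,K_n^*)$. By Step 2 and \eqref{eq_trunc} for $S$ and $K_n^*$, it suffices to show $|(\tau-nh)_+-\tau^*|\leq Ch$. If $\tau\leq nh$, then $K_n$ meets $\cB_h(x_0)$ and both terms vanish. If $\tau>nh$, then $\RR_{nh}(S)\subset K_n^*$ gives $\tau\geq nh+\tau^*$. Conversely, every point of $K_n^*$ is within distance $Ch$ of a point visited by time $nh$. So \eqref{eq_restart} gives $\tau\leq nh+Ch+\tau^*$.

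\step{Step 4: Concentration.}
Let $\Delta_n=\Ev[\,\cdot\mid\G_{n+1}]-\Ev[\,\cdot\mid\G_n]$. By Step 1 and \eqref{eq_indep}, $\Delta_n$ annihilates the first two terms on the right of \eqref{eq_decomp}. Thus
\[
m-\Ev[m]=\sum_{n=0}^{N-1}\Delta_nm=\sum_{n=0}^{N-1}\Delta_n(\chi_E\Err_n)+\sum_{n=0}^{N-1}\Delta_n(\chi_{E^c}\Err_n)=:\Sigma_1+\Sigma_2.
\]
The terms of $\Sigma_1$ are martingale differences bounded almost surely by $b=Ch$. Azuma's inequality \cite{Az67} states that $\Pm[|\Sigma_1|\geq a]\leq2\exp(-a^2/(2Nb^2))$. For $a=\frac12\lambda\sqrt{hD}$ this is at most $2\exp(-c\lambda^2)$.

Taking $c\leq\log2$, we may assume $\lambda\geq1$, so that $a\geq h/2$. Since $\Ev|\Sigma_2|\leq2NT\,\Pm[E^c]$, Markov's inequality gives $\Pm[|\Sigma_2|\geq a]\leq C(D/h)^2\,\Pm[E^c]$. The bound in \Pspeed{} completes the proof.
\end{proof}

\section{A finite speed of influence under increased forcing}\label{s_inf}
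The following deterministic estimate says that an extra forcing $\delta$ outweighs all influences from beyond distance $C(1+t)/\delta$.

\begin{proposition}\label{prop_inf}
There is $C_2=C_2(\data)$ with the following property. Let $(A,F)\in\Omega$, $0<\delta\leq1$, $t_0\geq0$ and $L\geq C_2(1+t_0)/\delta$. If the closed sets $K,S$ satisfy $K^{+1}\cap\cB_L(x_0)\subset S$, then
\[
x_0\in\RR^{(A,F)}_{t_0}(K)\quad\Longrightarrow\quad x_0\in\RR^{(A,F+\delta)}_{t_0}(S).
\]
\end{proposition}

\begin{proof}
Let $x_0=0\in\RR^{(A,F)}_{t_0}(K)$, and suppose that $k=u_S^{(A,F+\delta)}(0,t_0)>0$. For a constant $C_0\geq1$ chosen below, set $\rho=\delta/C_0$, $\Lambda=2C_0/\rho^2$ and $C_2=2C_0^2$. By (V3),
\[
u=\rho^2\chi_{\{u_S^{(A,F+\delta)}\geq k\}}\qquad\text{and}\qquad v=\rho^2\chi_{\{u_K^{(A,F)}>0\}}
\]
are a subsolution for $(A,F+\delta)$ and a supersolution for $(A,F)$, respectively.

\step{Step 1: The touching point.}
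The upper semicontinuous function
\[
\frac{u(x,t)-v(y,t)-|x-y|^2}{\exp(\Lambda t)\cosh(|x|/\rho)},\qquad x,y\in\Rd,\ t\geq0,
\]
equals $\rho^2\exp(-\Lambda t_0)$ at $(0,0,t_0)$. Wherever it is at least this large, we have $t\leq t_0$, $|x-y|\leq\rho$ and $|x|\leq\rho(1+\Lambda t_0)\leq L$. It therefore attains its maximum $a>0$ at such a point $(\hat x,\hat y,\hat t)$. There $u=\rho^2$ and $v=0$. If $\hat t=0$, then $\hat y\in K$ and $\hat x\notin S$, contrary to the hypothesis. So $\hat t>0$.

The function $\psi(x,t)=a\exp(\Lambda t)\cosh(|x|/\rho)$ is smooth, and $(u-\psi)(x,t)-v(y,t)-|x-y|^2$ attains its maximum $0$ at $(\hat x,\hat y,\hat t)$. At this point put $z=|\hat x-\hat y|$ and $\theta=\psi/\rho^2\in(0,1]$. Then
\begin{equation}\label{eq_touch}
z^2=(1-\theta)\rho^2,\qquad|\nabla\psi|\leq\rho\theta,\qquad|D^2\psi|\leq\theta,\qquad\partial_t\psi=2C_0\theta.
\end{equation}

\step{Step 2: The contradiction.}
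Let $\xi=2(\hat x-\hat y)$. We apply (V5) to $u-\psi$ and $v$ and subtract the two viscosity inequalities \eqref{eq_visc}. This gives matrices $X,Y$ as in (V5) and unit vectors $e,e'$, with $\xi+\nabla\psi=|\xi+\nabla\psi|e$ and $\xi=|\xi|e'$, such that
\begin{align*}
2C_0\theta\leq{}&\tr\big(A(\hat x,e)(X+D^2\psi)\big)-\tr\big(A(\hat y,e')Y\big)\\
&+F(\hat y,e')|\xi|-\big(F(\hat x,e)+\delta\big)|\xi+\nabla\psi|.
\end{align*}
We have $|e-e'|\leq4\theta$. This is trivial for $\theta\geq\frac12$. For $\theta<\frac12$, \eqref{eq_touch} gives $|\xi|=2z\geq\rho$, so $|e-e'|\leq2|\nabla\psi|/|\xi|\leq2\theta$.

Apply the matrix inequality in (V5) to the columns of $\sigma(\hat x,e)$ and $\sigma(\hat y,e')$. It bounds the trace terms by
\[
C|\sigma(\hat x,e)-\sigma(\hat y,e')|^2+C\theta\leq C(z^2+\theta).
\]
The forcing terms are at most $C(z+\theta)|\xi|+C|\nabla\psi|-\delta|\xi|\leq C(z^2+\theta)-2\delta z$. These constants do not depend on $C_0$. For $C_0$ large we thus obtain, using $C_0z\leq C_0\rho=\delta$,
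\[
2C_0\theta\leq C_0(z^2+\theta)-2\delta z\leq C_0\theta.
\]
This contradicts $\theta>0$.
\end{proof}

\section{The homogenized speed via arrival times for balls}\label{s_speed}
In this section we assume (P1), (P2), (Piso), and \Pspeed{} for all $(A,F+s)$ with $|s|\leq\delta_F$. We may take $\delta_F\leq1$. Assumption \Phoel{} is not used, and $\eta\in(0,1]$ is just a parameter. Fix $\kappa\in(0,\frac12)$ and $p=2+1/\eta$. Constants, and the meaning of ``$r$ large'', may now depend also on $\kappa$ and $\delta_F$.

To a step length $r$ we associate a target radius, a ball radius, a forcing increment and a relative error:
\[
h=r^\kappa,\qquad\ell=r^{p-1/2},\qquad\delta=r^{-1/(2\eta)},\qquad\zeta=r^{\kappa-1/2}.
\]
They satisfy $h\sqrt r=\zeta r$, $(r/\delta)^2=\ell\sqrt r$ and $\ell\leq\zeta r^p$. For a closed ball $B$ of radius $\ell$ and a point $x$ at distance $r$ from $B$, define
\[
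\mu_s(r)=r^{-1}\Ev[m^s_h(x,B)].
\]
By (P1) and (Piso), this does not depend on the choice of $B$ and $x$. It is nonincreasing in $s$. Lemma~\ref{lem_basic}(b) and the truncation give, for large $r$,
\begin{equation}\label{eq_mubounds}
c\leq\mu_s(r)\leq\vmin^{-1}+c_s\zeta.
\end{equation}

\subsection{Comparison of two scales}

\begin{proposition}\label{prop_scales}
Let $r$ be large, $|s|,|s+\delta|\leq\delta_F$ and $H\geq h$. Let $S$ be closed and $h$-fat, with $D=\dist(x_0,S)\in[r^p,r^{p^2}]$. Then
\[
\mu_{s+\delta}(r)-C\Big(\zeta+\frac HD\Big)\leq\frac{\Ev[m^s_H(x_0,S)]}D\leq\mu_s(r)+C\zeta.
\]
\end{proposition}

\begin{proof}
We may assume $H\leq D$, since otherwise $m_H^s=0$. Then $0\leq m_H^s\leq CD$.

\step{Step 1: A likely event.}
For $z\in\Zd$ with $0<|z|\leq2D$, consider the two balls $B_z^\pm=\cB_\ell\big(z\pm(r+\ell)z/|z|\big)$. Both have distance $r$ from $z$. Let $E$ be the event that $E_h(\cB_{4D})$ holds for $(A,F+s)$ and that, for all such $z$,
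\begin{equation}\label{eq_event}
m_h^s(z,B_z^-)<r(\mu_s(r)+\zeta),\qquad m_h^{s+\delta}(z,B_z^+)>t_*:=r(\mu_{s+\delta}(r)-\zeta).
\end{equation}
Theorem~\ref{thm_fluct} with $\lambda=\sqrt h$ and a union bound give
\[
\Pm[E^c]\leq Cr^C\big(\exp(-ch)+\exp(-c_\circ h^{\alpha_\circ})\big)\leq\zeta.
\]
It therefore suffices to prove the two bounds for $D^{-1}m^s_H(x_0,S)$ on $E$. By (P1), we may translate the pair $(x_0,S)$ separately for each bound.

\step{Step 2: A growing ball.}
All evolutions in this step use the forcing $F+s$. Since $S$ is $h$-fat, we may assume that $\cB_h\subset S$ and $|x_0|\leq D+h$. For $0\leq\varrho\leq2D$ let
\[
t(\varrho)=\sup_{|y|\leq\varrho}\tau_{2h}(y,\cB_h).
\]
By \eqref{eq_trunc} we have $t(\varrho)\leq C(\varrho+h)$. By \eqref{eq_restart},
\begin{equation}\label{eq_ballrestart}
\tau_h(x,\cB_h)\leq t(\varrho)+Ch+\tau_h(x,K)\qquad\text{for all $x$ and all closed }K\subset\cB_\varrho.
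\end{equation}
Let $3\ell\leq\varrho\leq2D$ and $\varrho-r<|y|\leq\varrho$. Rounding the coordinates of $y$ towards zero gives $z\in\Zd$ with $|z-y|\leq h$ and $r+\ell\leq|z|\leq\varrho$. Then $B_z^-\subset\cB_{\varrho-r}$. So \eqref{eq_ballrestart} and \eqref{eq_trunc} yield
\[
\tau_{2h}(y,\cB_h)\leq\tau_h(z,\cB_h)\leq t(\varrho-r)+m_h(z,B_z^-)+Ch.
\]
With \eqref{eq_event} we conclude that $t(\varrho)\leq t(\varrho-r)+r(\mu_s(r)+C\zeta)$. Starting from $\varrho=|x_0|$, at most $D/r$ such steps bring the radius below $3\ell$. Using \eqref{eq_ballrestart} with $K=\{x_0\}$, we obtain
\[
m_H(x_0,S)\leq\tau_h(x_0,\cB_h)\leq t(|x_0|)+Ch\leq D(\mu_s(r)+C\zeta)+C\ell.
\]
As $\ell\leq\zeta D$, this is the upper bound.

\step{Step 3: A shrinking hole.}
Now let $x_0=0$ and $O_\varrho=\Rd\setminus B_\varrho$, so that $S\subset O_D$. By \eqref{eq_mubounds}, $0<t_*\leq Cr$. With $r_*=(1+\zeta)r$, we claim that
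\begin{equation}\label{eq_hole}
\RR^s_t(O_\varrho)\subset O_{\varrho-r_*}\qquad\text{for }2\ell\leq\varrho\leq D,\quad0\leq t\leq t_*.
\end{equation}
Suppose that $y\in\RR_t^s(O_\varrho)$ and $|y|<\varrho-r_*$. Choose $z\in\Zd\setminus\{0\}$ with $|z-y|\leq h$, and put $e=z/|z|$ and $L=C_2(1+t_*)/\delta$. We check that
\begin{equation}\label{eq_window}
O_\varrho^{+1}\cap\cB_L(y)\subset B_z^+.
\end{equation}
Let $x=z+w$ belong to the left side. Then $|x|\geq\varrho-1\geq\ell$, and $|w|\leq Cr/\delta$, so $|w|^2\leq C\ell\sqrt r$. The component of $x$ orthogonal to $e$ has length at most $|w|$. Hence
\[
|x\cdot e|\geq|x|-|w|^2/|x|\geq\varrho-C\sqrt r.
\]
Since $x\cdot e\geq-|w|>-\ell$, the number $x\cdot e$ is positive. Now $|z|\leq\varrho-r_*+h$ and $r_*=r+h\sqrt r$, so for large $r$
\[
w\cdot e=x\cdot e-|z|\geq r+h\sqrt r-C\sqrt r\geq r+|w|^2/\ell.
\]
It follows that $|w-(r+\ell)e|^2=|w|^2-2(r+\ell)\,w\cdot e+(r+\ell)^2\leq\ell^2-r^2$. This proves \eqref{eq_window}.

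Proposition~\ref{prop_inf} now gives $y\in\RR_t^{s+\delta}(B_z^+)$. Thus $m_h^{s+\delta}(z,B_z^+)\leq t_*$, contrary to \eqref{eq_event}. This proves \eqref{eq_hole}.

Let $k=\lfloor(D-H-2\ell)/r_*\rfloor$. If $k\geq1$, then $k$ applications of \eqref{eq_hole} show that $\RR^s_t(S)$ misses $\cB_H$ for all $t\leq kt_*$. In any case,
\[
\tau_H^s(0,S)\geq kt_*\geq D\mu_{s+\delta}(r)-C(\zeta D+H).
\]
By \eqref{eq_mubounds}, the truncation level $T_H(0,S)\geq D/\vmin$ satisfies the same lower bound. Hence so does $m^s_H(0,S)$.
\end{proof}

\subsection{Passage to the limit}
We next apply the proposition to the balls that define $\mu_s$.

\begin{corollary}\label{cor_limit}
For $|s|\leq\delta_F/2$, the limit $\mhom_s=\lim_{r\to\infty}\mu_s(r)\in[c,\vmin^{-1}]$ exists and is nonincreasing in $s$. Let $r$ be large, $|s|\leq\delta_F/4$ and $H\geq h$. If $S$ is closed and $h$-fat with $D=\dist(x_0,S)=r^p$, then
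\begin{equation}\label{eq_sandwich}
\mhom_{s+\delta}-C\Big(\zeta+\frac HD\Big)\leq\frac{\Ev[m^s_H(x_0,S)]}D\leq\mhom_{s-2\delta}+C\zeta.
\end{equation}
\end{corollary}

\begin{proof}
For $r'\in[r^p,r^{p^2}]$, take $D=r'$, $H=h(r')$ and a ball of radius $\ell(r')$ in Proposition~\ref{prop_scales}. Since $H/D\leq\zeta(r)$, we get
\[
\mu_{s+\delta(r)}(r)-C\zeta(r)\leq\mu_s(r')\leq\mu_s(r)+C\zeta(r).
\]
Given any $r'\geq r^p$, choose $k\geq1$ with $r^{p^k}\leq r'<r^{p^{k+1}}$, and chain this estimate along $r,r^p,\dots,r^{p^{k-1}},r'$. For large $r$, the forcing increments sum to at most $2\delta(r)$ and the errors to at most $C\zeta(r)$. Therefore, for $|s|\leq\delta_F/2$,
\begin{equation}\label{eq_chain}
\mu_{s+2\delta(r)}(r)-C\zeta(r)\leq\mu_s(r')\leq\mu_s(r)+C\zeta(r)\qquad\text{for all }r'\geq r^p.
\end{equation}
The second inequality gives $\limsup\mu_s\leq\liminf\mu_s$, so the limit exists. Letting $r'\to\infty$ in \eqref{eq_chain} yields $\mu_s(r)\leq\mhom_{s-2\delta}+C\zeta$ and $\mu_{s+\delta}(r)\geq\mhom_{s+\delta}-C\zeta$ for $|s|\leq\delta_F/4$. Inserting these bounds into Proposition~\ref{prop_scales} proves \eqref{eq_sandwich}.
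\end{proof}

\section{Identification of the speed and the proof of Theorem~\ref{thm_hom}}\label{s_hom}

\begin{proof}[Proof of Theorem~\ref{thm_hom}]
Since $\gamma<\frac\eta{4\eta+2}=\frac1{2p}$, we can choose $0<\kappa\leq\vartheta$ with $(\frac12-\kappa)/p\geq\gamma$. For large $D$ put $r=D^{1/p}$ and $H=D^\vartheta\geq h$. Then
\begin{equation}\label{eq_errors}
\delta^\eta\leq\zeta\leq D^{-\gamma},\qquad H/D\leq D^{-\gamma}.
\end{equation}

The monotone function $s\mapsto\mhom_s$ is continuous outside a countable set. Let $s$ be a continuity point with $|s|\leq\min\{\delta_F/4,1/C^*\}$. Apply \eqref{eq_sandwich} to the disks $S_D$ and let $D\to\infty$. This shows that $\vhom_s$ exists and that $\vhom_s=1/\mhom_s\geq\vmin$. Letting $s\to0$ along such points, \Phoel{} gives $\vhom\geq\vmin$. It follows that
\[
|\mhom_s-\vhom^{-1}|\leq C^*\vmin^{-2}|s|^\eta\qquad\text{at these continuity points.}
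\]
Choose one of them in $[\delta,2\delta]$ and one in $[-3\delta,-2\delta]$. By monotonicity,
\[
\mhom_\delta\geq\vhom^{-1}-C\delta^\eta,\qquad\mhom_{-2\delta}\leq\vhom^{-1}+C\delta^\eta.
\]
Together with \eqref{eq_errors} and \eqref{eq_sandwich} at $s=0$, this proves the theorem for $D\geq D_0(\data,\delta_F,\vartheta,\gamma)$.

Finally, $m_{D^\vartheta}(x_0,S)$ vanishes for $D\leq1$ and is at most $CD$ for $D\geq1$. So for $D\leq D_0$ the error is at most $CD\leq CD_0^\gamma D^{1-\gamma}$.
\end{proof}

\begin{remark}[Almost every forcing]\label{rem_ae}
Drop \Phoel{} and take $\eta=1$ in Section~\ref{s_speed}. The monotone function $\mhom$ is differentiable at almost every $s\in(-\delta_F/4,\delta_F/4)$. At such $s$, \eqref{eq_sandwich} and \eqref{eq_errors} give the estimate of Theorem~\ref{thm_hom} for $(A,F+s)$, with speed $1/\mhom_s\geq\vmin$ and a constant depending on $s$. Hence, on any interval of uniform forcings on which \Pspeed{} holds with fixed constants, the estimate holds for almost every forcing. Any $\gamma<\frac16$ with $\gamma\leq1-\vartheta$ is allowed. This includes the rate $\frac{1-\vartheta}9$ in the informal main result of \cite{FI26a}.
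\end{remark}

\appendix

\section{Results from the theory of viscosity solutions}\label{s_visc}
We use the usual definition by semicontinuous envelopes of the operator. For \eqref{eq_ls} it reads as follows. An upper semicontinuous $u$ is a subsolution if for every parabolic superjet $(b,\xi,X)$ of $u$ at a point $(x,t)$ there is $e\in\Sd$ with
\begin{equation}\label{eq_visc}
\xi=|\xi|e\qquad\text{and}\qquad b-\tr(A(x,e)X)+F(x,e)|\xi|\leq0.
\end{equation}
Supersolutions are lower semicontinuous and satisfy the reverse inequality for subjets. Both conditions extend to the closures of the jets. The following classical facts hold for admissible fields. They are also the ones quoted in \cite[Appendix A]{FI26a}.
\begin{enumerate}[label=(V\arabic*),leftmargin=3em]
\item \emph{Existence} \cite[Theorems 4.3.5, 4.2.11, 4.5.1]{Gig06}. For bounded, uniformly continuous initial data there is a solution $u$ that is bounded and uniformly continuous on bounded time intervals. The set $\{u(\cdot,t)\leq0\}$ depends only on $\{u(\cdot,0)\leq0\}$, and this set evolution is a semigroup.
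\item \emph{Comparison} \cite[Theorem 4.2]{GGIS91}. Let $u$ be a subsolution and $v$ a supersolution, both bounded and semicontinuous on $\Rd\times[0,T)$. If $u(\cdot,0)\leq v(\cdot,0)$ and one of these two functions is uniformly continuous, then $u\leq v$.
\item \emph{Relabeling} \cite[Theorem 4.2.1]{Gig06}. If $u$ is a subsolution and $g$ is nondecreasing and upper semicontinuous, then $g\circ u$ is a subsolution. The same holds for supersolutions and lower semicontinuous $g$.
\item \emph{Stability} \cite[Theorem 2.2.1]{Gig06}. If $\omega_k\to\omega$ locally uniformly and $u_k$ are uniformly bounded supersolutions for $\omega_k$, then their lower relaxed limit is a supersolution for $\omega$.
\item \emph{Maximum principle} \cite[Theorem 8.3]{CIL92}. Let $w$ be a subsolution minus a smooth function, and let $v$ be a supersolution, possibly for another field. Suppose that $w(x,t)-v(y,t)-|x-y|^2$ has a maximum at $(\hat x,\hat y,\hat t)$ with $\hat t>0$, and let $\xi=2(\hat x-\hat y)$. Then there are $(b,\xi,X)$ in the closure of the superjet of $w$ at $(\hat x,\hat t)$ and $(b,\xi,Y)$ in the closure of the subjet of $v$ at $(\hat y,\hat t)$ such that
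\[
Xq\cdot q-Yq'\cdot q'\leq6|q-q'|^2\qquad\text{for all }q,q'\in\Rd.
\]
\end{enumerate}

\section{Proofs for the preliminaries}\label{s_proofs}

\begin{proof}[Proof of Lemma~\ref{lem_basic}]
Part (a) follows from (V2), since a supersolution remains one when $F$ is increased.

For (b), fix $x_0$ and $0<a\leq1$. The function $\dist(x_0,S)-\sqrt{a^2+|x-x_0|^2}-Vt/a$ has gradient at most $1$ and Hessian at most $1/a$ in norm. So it is a subsolution if $V=V(\data)$ is large. At time zero it lies below $\dist(\cdot,S)$. Truncating it to $[0,1]$ by (V3) and applying (V2), we get
\begin{equation}\label{eq_barrier}
u_S(x_0,t)\geq\min\{1,\ \dist(x_0,S)-a-Vt/a\}.
\end{equation}
The case $a=1$ gives (b).

For (c), (V2) gives $u_S\leq1-\chi_S$, that is, $S\subset\RR_t(S)$. Now use (a) and the semigroup property.

For (d), let $(\omega_k,x_k,t_k)\to(\omega,x,t)$ with $u_S^{\omega_k}(x_k,t_k)=0$. The lower relaxed limit $\underline u$ of the $u_S^{\omega_k}$ is a supersolution for $\omega$ by (V4). Since $a$ is arbitrary in \eqref{eq_barrier}, $\underline u\geq u_S^\omega$ at time zero. By (V2), $u_S^\omega(x,t)\leq\underline u(x,t)=0$. The remaining claims follow by compactness.
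\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_local}]
Let $u=u_S^\omega$. Consider case (i). By \eqref{eq_barrier}, $u=1$ outside $S^{+(2+Vt_0)}$ up to time $t_0$. The set $Z\cap S^{+(2+Vt_0)}$ is compact, because $Z\cap S=\emptyset$ and $\partial S$ is bounded. So $u\geq2k$ on $Z\times[0,t_0]$ for some $k>0$. In case (ii), $u=0$ on $Z^{+1}\times[0,t_0]$, and we take $k=1$.

In both cases $\min\{u,k\}$ is constant near every point of $Z\times(0,t_0)$. It is a solution for $\omega$ by (V3), and hence also for $\omega'$ up to time $t_0$. By (V2) and continuity it equals $\min\{u_S^{\omega'},k\}$ on $\Rd\times[0,t_0]$. So the zero sets agree.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_meas}]
Let $\pi\colon\Omega\to\R^{\mathbb N}$ list the values of a field on a countable dense subset of $U\times\Sd$. This map is continuous and $\F(U)$-measurable. Two fields have the same image if and only if they agree on $U$. The set in question is therefore $\pi^{-1}(\pi(G))$, and $\pi(G)$ is $\sigma$-compact, hence a Borel set.
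\end{proof}

\end{document}
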